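\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PETS}{\ensuremath{\mathbf{PETS}}}
\newcommand{\Ax}{\ensuremath{\mathrm{Ax}}}
\newcommand{\Axd}{\ensuremath{\mathrm{Ax}_{\mathrm{def}}}}
\newcommand{\Sot}{\ensuremath{\mathrm{S}^1_2}}
\newcommand{\Uot}{\ensuremath{\mathrm{U}^1_2}}
\newcommand{\VSAC}{\ensuremath{\mathrm{VSAC}^1}}
\newcommand{\pib}{\ensuremath{\forall\Pi^{\mathrm b}_1}}
\newcommand{\sB}{\ensuremath{\Sigma^{\mathrm B}_0}}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\DCons}{\mathrm{DCons}}
\newcommand{\eps}{\epsilon}
\newcommand{\suc}{\mathrm{s}}
\newcommand{\cond}{\mathrm{cond}}
\newcommand{\inn}{\operatorname{in}}
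\newcommand{\out}{\operatorname{out}}
\newcommand{\gd}[1]{\langle #1\rangle}
\newcommand{\many}[1]{\overline{#1}}

\title[Consistency statements for equational theories]{On the strength of consistency statements for pure equational theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beckmann and Yamagata showed that \Sot{} proves the consistency of \PETS, the pure equational theory of recursive definitions with substitution and without induction, for tree-like derivations. We prove this statement in \VSAC, a subtheory of $\mathrm{VNC}^2$ based on the circuits for LOGCFL. We then treat DAG-like derivations. If substitution is absent or is used in a tree-like way, then \Sot{} proves consistency for all nice axiom systems, even with propositional logic. This answers a question of Beckmann. With unrestricted substitution, consistency is equivalent over \Sot{} to the consistency of the quantified propositional calculus $G$, and hence to the set of \pib{} consequences of \Uot.
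\end{abstract}

\maketitle

\section{Introduction}

It is not known whether the theories $\mathrm{S}^i_2$ of Bounded Arithmetic \cite{Buss} form a proper hierarchy. Consistency statements are natural candidates for separating them, but these theories prove the consistency of very weak calculi only. This has led to the study of equational calculi without induction, such as the induction free part of Cook's PV \cite{Cook}.

What can be proved depends on the rules that are admitted. Buss and Ignjatovi\'c \cite{BI} showed that \Sot{} does not prove the consistency of an induction free version of PV with propositional logic, inequalities, substitution and further algebraic axioms. Beckmann \cite{Beck} proved in \Sot{} the consistency of purely equational reasoning from recursive definitions of a general form, called nice axioms. Yamagata \cite{Yam18} added the substitution rule, working in $\mathrm{S}^2_2$. Beckmann and Yamagata \cite{BY} then showed that \Sot{} suffices for the calculus with substitution, which they call \PETS.

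These three consistency proofs concern tree-like derivations. Beckmann left open whether his result extends to DAG-like derivations, in which an equation may be used repeatedly. Yamagata \cite{Yam26} recently gave a partial answer, for nice axioms that are well-founded definitions by composition and recursion on notation. For these he proves in \Sot{} the consistency of DAG-like derivations without substitution, also with propositional logic, and of tree-like derivations with both propositional logic and substitution.

In this paper we prove three results.
\begin{enumerate}
\item The consistency of tree-like \PETS{} is provable in \VSAC{} (Corollary~\ref{cor:tree}). This lowers the theory in the main theorem of \cite{BY} from polynomial time reasoning to reasoning with semi-unbounded circuits of logarithmic depth.
\item \Sot{} proves the consistency of DAG-like derivations with propositional logic, provided that the substitution inferences are nested like a tree (Theorem~\ref{thm:nested}). This holds for all nice axioms. It answers Beckmann's question and removes the well-foundedness assumption from the three results of \cite{Yam26}.
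\item Over \Sot, the consistency of DAG-like \PETS{} is equivalent to the consistency of the quantified propositional calculus $G$ (Theorem~\ref{thm:exact}). The lower bound needs only a conditional and explicit definitions.
\end{enumerate}
The natural common strengthening of \cite{BY} and \cite{Yam26} would be that \Sot{} proves the consistency of DAG-like \PETS. By (3), this is true if and only if \Uot{} is \pib-conservative over \Sot, and it would imply that Extended Frege simulates $G$. We do not decide this conservativity problem. We also do not know whether the theory in (1) can be weakened further.

For (1) we keep a basic idea of \cite{BY}: information about a function is created when an axiom is read from right to left. In \cite{BY} this information is retrieved by comparing approximate values, which is a sequential process. We record instead from which of these steps each occurrence of a symbol descends. The resulting recursion has polynomial degree, so the depth reduction of Valiant, Skyum, Berkowitz and Rackoff \cite{VSBR} applies to it. The proof of (2) is the familiar removal of peaks from a conversion, with a cost that Knuth's algorithm \cite{Knuth} minimizes in polynomial time. Other consistency arguments on finite sets of subterms appear in \cite{KS,Yam26}. The upper bound in (3) comes from applying (1) to a derivation of exponential size.

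Sections~\ref{sec:BA} and~\ref{sec:eq} fix the arithmetical and equational theories. Section~\ref{sec:horn} formalizes the depth reduction, which Section~\ref{sec:tree} uses to prove (1). Section~\ref{sec:nested} proves (2). Section~\ref{sec:cases} shows that DAG-like derivations can simulate case distinctions on Boolean variables, and Section~\ref{sec:G} derives (3).

\section{Bounded Arithmetic}\label{sec:BA}

\subsection{Theories for polynomial time and space}

For \Sot, $\mathrm{T}^i_2$ and \Uot{} we refer to \cite{Buss,Kra}. In \Sot{} we use polynomial time constructions and logarithmic induction (LIND) for polynomial time predicates. The second order theory \Uot{} extends \Sot. It has comprehension and induction for bounded formulas without set quantifiers, and LIND for $\Sigma^{1,\mathrm b}_1$ formulas.

\subsection{A theory for semi-unbounded circuits}

We use the two-sorted framework of Cook and Nguyen \cite{CN}. Inputs are finite sets, and numbers serve as indices into them. The base theory $\mathrm{V}^0$ has comprehension and induction for \sB{} formulas, which have bounded number quantifiers only and may contain set parameters.

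\begin{definition}
\VSAC{} is $\mathrm{V}^0$ together with the following axiom. Consider a monotone circuit with layers $0,\dots,|n|$ of at most $n$ gates each, with wires between consecutive layers only, in which every AND gate has at most two inputs. Then for every assignment to layer $0$ there is a set that gives the values of all gates.
\end{definition}

OR gates may have any number of inputs. Depth $O(\log n)$ is covered by replacing $n$ with a power of $n$. Uniform circuits of this kind characterize LOGCFL \cite{Ven}; a differently axiomatized theory for this class is due to Kuroda \cite{Kur}. The axiom of $\mathrm{VNC}^1$ is a special case of our axiom, which in turn is a special case of that of $\mathrm{VAC}^1$. With the inclusions from \cite[Chapter IX]{CN} this gives
\[
\mathrm{VTC}^0\subseteq\mathrm{VNC}^1\subseteq\VSAC\subseteq\mathrm{VAC}^1\subseteq\mathrm{VNC}^2\subseteq\mathrm{V}^1 .
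\]
Here $\mathrm{V}^1$ is the two-sorted form of \Sot. It is strictly stronger than \VSAC{} unless $\mathrm{P}=\mathrm{AC}^1$. In $\mathrm{VTC}^0$ one can count, and hence parse terms and match the positions of a term with those of its instances. We use the resulting tables as set parameters without further comment.

\subsection{The quantified propositional calculus}

Let $G$ be the sequent calculus for quantified propositional formulas and $G_i$ its fragments \cite{KP}. The sentence $\Cons(G)$ says that $G$ does not prove the empty sequent. We use two known results; see also \cite[Chapters 9 and 10]{Kra}.

\begin{theorem}[\cite{KT}]\label{thm:KT}
\Uot{} proves the soundness of $G$ for propositional formulas, and in particular $\Cons(G)$. Every \pib{} sentence provable in \Uot{} is provable in $\Sot+\Cons(G)$.
\end{theorem}

\begin{theorem}[\cite{Cook,Buss,KP}]\label{thm:sim}
If \Sot{} proves the soundness of a propositional proof system $P$, then Extended Frege p-simulates $P$. If $\mathrm{T}^i_2$ proves it, where $i\ge1$, then $G_i$ p-simulates $P$.
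\end{theorem}

\section{Equational Theories}\label{sec:eq}

\subsection{Terms and nice axioms}

We follow \cite{BY}. Terms are built from variables and function symbols. The \emph{basic} symbols are the constant $\eps$ and the unary symbols $\suc_0,\suc_1$. We write $0$ for $\suc_0(\eps)$ and $1$ for $\suc_1(\eps)$.

\begin{definition}[Nice axioms]
A set \Ax{} of equations is \emph{nice} if the following hold.
\begin{itemize}
\item Each member has one of the forms
\[
f(\many x)=t,\qquad f(\eps,\many x)=t,\qquad f(\suc_0(x),\many x)=t,\qquad f(\suc_1(x),\many x)=t,
\]
where $f$ is not basic, and the variables on the left are distinct and include those of $t$.
\item If two different members have the same symbol $f$, then their first arguments begin with two different basic symbols.
\end{itemize}
\end{definition}

The recursions need not terminate, and their case distinctions need not be complete.

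\subsection{Derivations}

The rules of \PETS{} are the following.
\begin{description}
\item[Axiom] $\vdash t=u$, if this is a substitution instance of a member of \Ax.
\item[Reflexivity] $\vdash t=t$.
\item[Symmetry] $t=u\vdash u=t$.
\item[Transitivity] $t=s,\ s=u\vdash t=u$.
\item[Compatibility] $t=u\vdash s[t/x]=s[u/x]$.
\item[Substitution] $t=u\vdash t[s/x]=u[s/x]$.
\end{description}
A \emph{derivation} is a sequence of lines. Each line contains an equation, its rule, pointers to earlier lines as premises, and the axiom, terms and variables mentioned in the rule. Derivations are in general \emph{DAG-like}. A derivation is \emph{tree-like} if no line occurs more than once as a premise.

\begin{definition}[Formal consistency]
$\DCons(\PETS)$ says that there is no derivation of $0=1$ in which the axioms used form a nice set. $\Cons(\PETS)$ says the same for tree-like derivations. For a fixed \Ax, the sentences $\DCons(\PETS(\Ax))$ and $\Cons(\PETS(\Ax))$ concern only derivations from \Ax.
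\end{definition}

The first two sentences imply the last two, respectively, for every \Ax{} that is provably nice.

\section{Weighted Horn Systems}\label{sec:horn}

This section isolates the form of recursion that we need in \VSAC.

\begin{definition}
A \emph{weighted Horn system} consists of a finite set of atoms with a distinguished atom $\top$, a weight $w(a)$ for each atom, and a set of clauses $a\leftarrow d\wedge e$. Atoms and weights are of the number sort. We require that $w(\top)=0$, that all other weights are positive, and that every clause satisfies
\[
w(e)\le w(d)<w(a),\qquad w(d)+w(e)\le w(a).
\]
A \emph{solution} is a set $X$ of atoms with $\top\in X$ such that, for $a\ne\top$, we have $a\in X$ if and only if there is a clause $a\leftarrow d\wedge e$ with $d,e\in X$.
\end{definition}

In applications we write the premises in either order, and $a\leftarrow d$ stands for $a\leftarrow d\wedge\top$. The proof of the next lemma follows the method of \cite{VSBR}.

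\begin{lemma}[\VSAC]\label{lem:horn}
Every weighted Horn system has a solution.
\end{lemma}

\begin{proof}
We define a relation $Y$ on atoms. If $w(a)\le w(b)$, let $Y(a,b)$ hold just when $a=b$. For $w(b)\le m<w(a)$, let $Y_m(a,b)$ say that some clause $c\leftarrow d\wedge e$ satisfies
\[
w(b)\le w(d)\le m<w(c)\le w(a)\quad\text{and}\quad Y(a,c)\wedge Y(d,b)\wedge Y(e,\top).
\]
If $s=w(a)-w(b)>0$, define $Y(a,b)$ as $Y_m(a,b)$ for $m=w(b)+\lfloor s/2\rfloor$.

Give the pair $(a,b)$ level $0$ if $s\le0$. Otherwise give it level $2|s|$ if $b=\top$, and level $2|s|+1$ if not, where $|s|$ is the binary length of $s$. In the definition of $Y(a,b)$, the pairs $(a,c)$ and $(d,b)$ have weight difference at most $\lfloor s/2\rfloor$, so they have lower level. So does $(e,\top)$, because $w(e)\le w(c)-w(d)\le s$ in general, and $w(e)\le w(d)\le\lfloor s/2\rfloor$ if $b=\top$. Each level is thus computed from lower ones by a disjunction of conjunctions of three values. This is a semi-unbounded circuit of logarithmic depth, and so $Y$ exists. Note that $Y(a,b)$ implies $w(b)\le w(a)$.

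Let $Z(a,b)$ say that some clause $a\leftarrow d\wedge e$ satisfies $Y(d,b)\wedge Y(e,\top)$. We show by \sB{} induction on $w(a)-w(b)$ that
\begin{equation}\label{eq:YZ}
Y_m(a,b)\leftrightarrow Z(a,b)\qquad\text{whenever } w(b)\le m<w(a).
\end{equation}
For $m<w(c)\le w(a)$ we have $Y(a,c)\leftrightarrow(a=c\vee Z(a,c))$. This is immediate if $w(c)=w(a)$, and follows from the induction hypothesis otherwise. Insert this into the definition of $Y_m(a,b)$. We find that $Y_m(a,b)$ holds if and only if there is a clause $a\leftarrow a'\wedge e'$ with $Y(e',\top)$ such that
\[
\bigl(w(a')\le m\wedge Y(a',b)\bigr)\ \vee\ \bigl(w(a')>m\wedge Y_m(a',b)\bigr).
\]
In the second disjunct, the induction hypothesis gives $Y_m(a',b)\leftrightarrow Z(a',b)\leftrightarrow Y(a',b)$. This proves \eqref{eq:YZ}.

In particular $Y(a,\top)\leftrightarrow Z(a,\top)$ for $a\neq\top$. Hence $\{a: Y(a,\top)\}$ is a solution.
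\end{proof}

\section{Soundness in \VSAC}\label{sec:tree}

Throughout this section we argue in \VSAC{} about a fixed tree-like derivation, drawn with its last line at the bottom.

\subsection{Directed derivations}

Lemma~\ref{lem:horn} provides the relation ``line $i$ is used in deriving line $j$''. To see this, take atoms $(i,j)$ of weight $j-i+1$ for $i\le j$, with clauses $(i,i)\leftarrow\top$, and $(i,j)\leftarrow(i,j')$ whenever $j'\ge i$ is a premise of $j$.

Discard the lines that are not used for the last line. Reverse every equation that is separated from the last line by an odd number of Symmetry inferences, and exchange the premises of reversed Transitivity inferences. From now on allow simultaneous substitutions $\theta=[s_1/x_1,\dots,s_k/x_k]$ in the Substitution Rule. Then every Symmetry inference has become a Substitution with empty $\theta$. Every axiom instance, reversed or not, can be obtained by one Substitution from a leaf of one of two kinds:
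\begin{itemize}
\item a \emph{reduction} $l=r$, where $l=r$ is in \Ax;
\item an \emph{expansion} $r=l$, where $l=r$ is in \Ax.
\end{itemize}
We assume that the derivation has this \emph{directed} form.

\subsection{Slots and transfers}

Each inference $\delta$ has two \emph{slots} $\inn\delta$ and $\out\delta$, which hold the left and right side of its conclusion. A Substitution has further slots $\sigma_1,\dots,\sigma_k$, which hold $s_1,\dots,s_k$. We order the slots of the subderivation ending in $\delta$ as follows: first $\inn\delta$, then the $\sigma_j$, then the slots of the subderivations of the premises from left to right, and last $\out\delta$. This order is \sB{} definable from the tree.

An \emph{occurrence} is a position in the term held by a slot. We identify a slot with its root occurrence. We write $o\cdot p$ for the occurrence at position $p$ below $o$, so $o\cdot j$ is the $j$-th argument of $o$. By counting, number the occurrences $1,2,\dots$ slot by slot, placing each occurrence after its arguments. We identify occurrences with their numbers.

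Let $x$ be a variable in a slot of $\delta$. Consider the nearest Substitution strictly below $\delta$ that has $x$ among its variables, say as $x_j$. We say that $x$ \emph{refers} to the slot $\sigma_j$ of this inference, if there is one. That slot precedes all slots of $\delta$.

We shall attach a set $E(o)$ of expansions to each occurrence $o$ of a non-basic symbol. Suppose that $o$ and all members of a set $O$ are occurrences of instances of a term $s$. A \emph{transfer along $s$ from $O$ to $o$} is the requirement
\begin{equation}\label{eq:transfer}
E(o\cdot p)=\bigcup_{o'\in O}E(o'\cdot p)\qquad\text{for all positions $p$ of non-basic symbols in $s$.}
\end{equation}
An inference $\delta$ imposes the following requirements. Its premises are denoted by $\delta'$, or by $\delta_1,\delta_2$.
\begin{description}
\item[Reflexivity] A transfer along the whole term from $\inn\delta$ to $\out\delta$.
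\item[Transitivity] Transfers along the whole term from $\inn\delta$ to $\inn\delta_1$, from $\out\delta_1$ to $\inn\delta_2$, and from $\out\delta_2$ to $\out\delta$.
\item[Compatibility] For $t=u\vdash s[t/x]=s[u/x]$, transfers
\begin{itemize}
\item along $t$, from the substituted copies of $t$ in $\inn\delta$ to $\inn\delta'$;
\item along $u$, from $\out\delta'$ to each substituted copy of $u$ in $\out\delta$;
\item along $s$, from $\inn\delta$ to $\out\delta$.
\end{itemize}
\item[Substitution] For $t=u\vdash t\theta=u\theta$, transfers
\begin{itemize}
\item along $s_j$, from the substituted copies of $s_j$ in $\inn\delta$ to $\sigma_j$;
\item along $t$, from $\inn\delta$ to $\inn\delta'$;
\item along $s_j$, from $\sigma_j$ to each substituted copy of $s_j$ in $\out\delta$;
\item along $u$, from $\out\delta'$ to $\out\delta$.
\end{itemize}
\item[Expansion] $E(\out\delta)=\{\delta\}$.
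\item[Reduction] For $l=r$, a transfer along $r$ to $\out\delta$ from the set of all $\inn e$ such that $e\in E(\inn\delta)$ is an expansion of this same axiom.
\end{description}
In the first slot of the derivation we require $E(o)=\emptyset$. Every occurrence of a non-basic symbol is now subject to exactly one requirement.

\subsection{Values}

Each occurrence $o$ also gets a \emph{value} $V(o)$. This is a set of pairs $(k,c)$, to be read as ``the symbol at depth $k$ is the basic symbol $c$''. We do not need to know that $k$ determines $c$. We require
\[
V(o)=\begin{cases}
\{(0,\eps)\} & \text{if $o$ has symbol $\eps$,}\\
\{(0,\suc_i)\}\cup\{(k+1,c):(k,c)\in V(o\cdot1)\} & \text{if $o$ has symbol $\suc_i$,}\\
V(\sigma) & \text{if $o$ is a variable referring to $\sigma$,}\\
\emptyset & \text{if $o$ is any other variable,}\\
\bigcup_{e\in E(o)}V(\inn e) & \text{if $o$ has a non-basic symbol.}
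\end{cases}
\]

\begin{lemma}[\VSAC]\label{lem:EV}
There are $E$ and $V$ satisfying all these requirements, such that $e\in E(o)$ implies $\inn e<o$.
\end{lemma}

\begin{proof}
Take atoms $E[o,e]$ of weight $o-\inn e$ for $\inn e<o$, and atoms $V[o,k,c]$ of weight $o$ for $k<o$. Write each requirement as a set of clauses, keeping those whose premises are atoms. Their conclusions are then atoms too.

Most clauses have no premise, or a single premise that concerns an earlier occurrence and has smaller weight. The remaining ones are
\begin{align*}
V[o,k,c]&\leftarrow E[o,e]\wedge V[\inn e,k,c],\\
E[(\out\delta)\cdot p,e']&\leftarrow E[\inn\delta,e]\wedge E[(\inn e)\cdot p,e'],
\end{align*}
where $\delta$ is a reduction and, in the second clause, $e$ is an expansion of the same axiom. In the first clause the weights of the premises add up to $o$. In the second, since $(\inn e)\cdot p\le\inn e$, they add up to at most $\inn\delta-\inn e'$, which is less than the weight of the conclusion. So Lemma~\ref{lem:horn} applies.
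\end{proof}

\subsection{Soundness}

Call an occurrence $o$ of a non-basic symbol $f$ \emph{sound} if, for every $e\in E(o)$, the occurrence $\out e$ has symbol $f$ and
\[
V((\out e)\cdot j)\subseteq V(o\cdot j)\qquad\text{for all arguments $j$.}
\]
All other occurrences count as sound. With $E$ and $V$ as parameters, this is a \sB{} property.

\begin{lemma}[\VSAC]\label{lem:transfer}
Consider a transfer along $s$ from $O$ to $o$, where all occurrences in the slots of members of $O$ are sound. Suppose that
\begin{equation}\label{eq:incl}
V(o'\cdot p)\subseteq V(o\cdot p)\qquad\text{for all }o'\in O
\end{equation}
holds at every position $p$ of a variable in $s$. Then \eqref{eq:incl} holds at every position of $s$, and $o\cdot p$ is sound for every position $p$ of a function symbol in $s$.
\end{lemma}

\begin{proof}
We prove \eqref{eq:incl} by induction on the subterm of $s$ at $p$. At a basic symbol it follows from the induction hypothesis, and at a non-basic symbol from \eqref{eq:transfer}.

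Now let $e\in E(o\cdot p)$. Then $e\in E(o'\cdot p)$ for some $o'\in O$. As $o'\cdot p$ is sound, $\out e$ has the right symbol, and $V((\out e)\cdot j)\subseteq V(o'\cdot p\cdot j)\subseteq V(o\cdot p\cdot j)$.
\end{proof}

\begin{theorem}[\VSAC]\label{thm:tree}
All occurrences are sound, and $V(\inn\delta)\subseteq V(\out\delta)$ for every inference $\delta$.
\end{theorem}

\begin{proof}
By \sB{} induction along the order of slots, we prove the following for each slot.
\begin{itemize}
\item[(a)] Its occurrences are sound.
\item[(b)] Every transfer into it satisfies \eqref{eq:incl} at all positions.
\item[(c)] If it is $\out\delta$, then $V(\inn\delta)\subseteq V(\out\delta)$.
\end{itemize}
There is nothing to prove for the first slot. All transfers come from earlier slots. By Lemma~\ref{lem:transfer}, assertions (a) and (b) for the target of a transfer therefore reduce to \eqref{eq:incl} at variables. We treat the transfers into one slot in the order in which they were listed.

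A variable $x$ has the same value throughout the slots of an inference $\delta$. Call it $V_\delta(x)$. For a premise $\delta'$ of $\delta$ we have $V_{\delta'}(x)=V_\delta(x)$, except that $V_{\delta'}(x_j)=V(\sigma_j)$ if $\delta$ is a Substitution.

\emph{Reflexivity and Transitivity.} Corresponding variables have equal values. Assertion (c) follows by composing the inclusions (b) for the transfers with the inclusions (c) for the premises.

\emph{Compatibility.} Corresponding variables have equal values, except at the positions $p$ of $x$ in the transfer along $s$. There, (b) for the other two transfers and (c) for $\delta'$ give
\[
V((\inn\delta)\cdot p)\subseteq V(\inn\delta')\subseteq V(\out\delta')\subseteq V((\out\delta)\cdot p).
\]
Assertion (c) is \eqref{eq:incl} at the root of $s$.

\emph{Substitution.} In the transfers along $s_j$, corresponding variables have equal values. Hence the copies of $s_j$ in $\inn\delta$ have values contained in $V(\sigma_j)$, and those in $\out\delta$ have values containing $V(\sigma_j)$. Since $V(\sigma_j)=V_{\delta'}(x_j)$, this is \eqref{eq:incl} at the variable $x_j$ for the transfers along $t$ and $u$. All other variables have equal values. Finally,
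\[
V(\inn\delta)\subseteq V(\inn\delta')\subseteq V(\out\delta')\subseteq V(\out\delta).
\]

\emph{Expansion.} The only non-basic occurrence in $\out\delta$ is its root. Since $E(\out\delta)=\{\delta\}$, it is sound, and $V(\out\delta)=V(\inn\delta)$.

\emph{Reduction.} Let $\delta$ be $l=r$, and let $e\in E(\inn\delta)$. As $\inn\delta$ is sound, the axiom of $e$ has the same symbol $f$ as $l$, and
\begin{equation}\label{eq:args}
V((\out e)\cdot j)\subseteq V((\inn\delta)\cdot j)\qquad\text{for all $j$.}
\end{equation}
The value of an occurrence of a basic symbol $c$ has exactly one pair of depth $0$, namely $(0,c)$. So by \eqref{eq:args} the two first arguments cannot begin with different basic symbols. By niceness, $e$ is an expansion of the axiom $l=r$.

For each variable $x$ of $l$, \eqref{eq:args} gives $V_e(x)\subseteq V_\delta(x)$. This is immediate if $x$ is an argument of $l$, and follows by lowering all depths by one if the argument is $\suc_i(x)$. Every variable of $r$ occurs in $l$, so we have \eqref{eq:incl} at the variables of $r$. This gives (a) and (b), and then
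\[
V(\inn\delta)=\bigcup_{e\in E(\inn\delta)}V(\inn e)\subseteq V(\out\delta).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tree}
\VSAC{} proves $\Cons(\PETS)$.
\end{corollary}

\begin{proof}
If the last inference $\delta$ has conclusion $0=1$, then $(0,\suc_0)$ lies in $V(\inn\delta)$ but not in $V(\out\delta)$. This contradicts Theorem~\ref{thm:tree}.
\end{proof}

\section{Soundness of DAG-like Derivations in \Sot}\label{sec:nested}

\subsection{Congruences on term graphs}

A \emph{term graph} is a finite set $T$ of nodes, each with a function symbol and a matching list $t\cdot1,t\cdot2,\dots$ of argument nodes. An \emph{axiom pair} $(l,r)$ is given by an axiom and a map from the subterms of its two sides to $T$. The map must send the two sides to $l$ and $r$, and preserve the symbol and the arguments of every subterm other than a variable.

\begin{proposition}[\Sot]\label{prop:cong}
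Let $T$ be a term graph and $R$ a set of axiom pairs for a nice set of axioms. There is an equivalence relation $\approx$ on $T$ such that
\begin{enumerate}
\item $l\approx r$ for all $(l,r)\in R$;
\item nodes with the same symbol and equivalent arguments are equivalent;
\item equivalent nodes with basic symbols have the same symbol and equivalent arguments.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct a partial function $d$ from pairs of nodes to numbers in binary. Relative to $d$ there are three kinds of \emph{steps}.
\begin{itemize}
\item A \emph{forward} step from $l$ to $r$, for $(l,r)\in R$, costs $0$.
\item A \emph{backward} step from $r$ to $l$, for $(l,r)\in R$, costs $1$.
\item An \emph{inner} step from $u$ to $v$ exists if $u$ and $v$ have the same symbol and all $d(u\cdot j,v\cdot j)$ are defined. It costs $\max_j d(u\cdot j,v\cdot j)$, where the empty maximum is $0$.
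\end{itemize}

\emph{Construction.} We use Knuth's algorithm \cite{Knuth}. Start with $d(t,t)=0$ for all $t$. If $d(t,u)$ is defined and there is a step from $u$ to $v$ of cost $\kappa$, call $d(t,u)+\kappa$ an \emph{offer} for $(t,v)$. In each round, choose a least offer among all offers for pairs on which $d$ is still undefined, and make it the value of its pair. Stop when there is no such offer.

There are at most $(\#T)^2$ rounds, and the value assigned in round $k$ is at most $2^k$. So the algorithm runs in polynomial time. An offer is at least as large as every value of $d$ used in it. Hence the values are assigned in non-decreasing order. The final function has two properties.
\begin{itemize}
\item[(A)] If $(t,v)$ has an offer, then $d(t,v)$ is defined and is at most that offer.
\item[(B)] If $d(t,u)$ is defined, there is a path of fewer than $\#T$ steps from $t$ to $u$ with total cost $d(t,u)$.
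\end{itemize}
For (A), either the offer was available when $d(t,v)$ was chosen, or it uses a value assigned no earlier than $d(t,v)$. For (B), follow the chosen offers back from $(t,u)$.

By (A), applied along a path from (B), we have $d(t,v)\le d(t,u)+d(u,v)$ whenever the right side is defined. Let $t\approx u$ mean that $d(t,u)$ is defined. This relation is reflexive and transitive, and it satisfies (1) and (2). It is symmetric by induction on the rounds: the step in a chosen offer can be reversed, by the induction hypothesis in the case of an inner step.

\emph{Proof of (3).} We show that if $t\approx u$ have basic symbols, then these symbols agree and $d(t\cdot j,u\cdot j)\le d(t,u)$ for all arguments $j$. We use LIND on the round in which $d(t,u)$ was assigned. In particular, we may assume the assertion for all pairs with a smaller value of $d$.

Take a path from $t$ to $u$ as in (B). If all its steps are inner, the assertion follows from the triangle inequality. Suppose not. Inner steps preserve the symbol, and the left node of an axiom pair has a non-basic symbol. So the first step that is not inner is backward, and the last one is forward. The path therefore has a segment consisting of a backward step from $r'$ to $l'$, some inner steps from $l'$ to $l$, and a forward step from $l$ to $r$.

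Let $\kappa$ be the total cost of these inner steps. The segment costs $\kappa+1$, so $\kappa<d(t,u)$. The nodes $l'$ and $l$ have the same symbol, and $d(l'\cdot j,l\cdot j)\le\kappa$ for all $j$. By the induction hypothesis, $l'\cdot1$ and $l\cdot1$ cannot have different basic symbols. By niceness, $(l',r')$ and $(l,r)$ belong to the same axiom.

For every variable $x$ of this axiom, the distance $d$ from its image in the first pair to its image in the second is at most $\kappa$. This is immediate if $x$ is an argument of the left side, and follows from the induction hypothesis if the argument is $\suc_i(x)$. An inner step costs the maximum of the distances of the arguments. So induction on the subterms of the right side of the axiom gives $d(r',r)\le\kappa$. The triangle inequality now gives $d(t,u)\le d(t,u)-1$, a contradiction.
\end{proof}

\begin{remark}
This proof does not use that the basic symbols are at most unary. It applies unchanged to recursive definitions over other free algebras.
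\end{remark}

\subsection{Nested derivations}

We extend \PETS{} by propositional logic. Lines are now Boolean combinations of equations, and Substitution applies to arbitrary lines. We add the axioms and rules of a Frege system, and the axioms
\begin{gather*}
t=u\to u=t,\qquad t=s\wedge s=u\to t=u,\qquad t=u\to s[t/x]=s[u/x],\\
\neg\,\suc_0(t)=\suc_1(u),\qquad \neg\,\eps=\suc_i(t),\qquad \suc_i(t)=\suc_i(u)\to t=u .
\end{gather*}

\begin{definition}
A derivation is \emph{nested} if its lines are divided into blocks that form a tree, with the last line in the root block, such that the following hold.
\begin{itemize}
\item An inference other than Substitution has its premises in the block of its conclusion.
\item The Substitution inferences correspond one-to-one to the blocks other than the root. The premise lies in the corresponding block, and the conclusion in its parent.
\end{itemize}
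\end{definition}

Tree-like derivations are nested, and so are DAG-like derivations without Substitution. The passage from a congruence to a truth assignment in the next proof, and the use of a term graph for composed substitutions, follow \cite{Yam26}. The proof applies equally when lines are sequents, as they are there.

\begin{theorem}[\Sot]\label{thm:nested}
No nested derivation with propositional logic from a nice set of axioms ends in $0=1$, or in any other equation between distinct closed terms over the basic symbols.
\end{theorem}

\begin{proof}
For each block $\beta$ and each subterm $t$ occurring anywhere in the derivation, we define a node $t^\beta$. If $t$ is $f(t_1,\dots,t_n)$, it is a new node with symbol $f$ and arguments $t_1^\beta,\dots,t_n^\beta$. In the root block, every variable denotes a node with symbol $\eps$. If $\beta$ corresponds to a Substitution $[s/y]$ and has parent $\gamma$, let $y^\beta=s^\gamma$, and let $x^\beta=x^\gamma$ for the other variables $x$. This term graph has polynomial size.

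Let $R$ consist of the pairs $(l^\beta,r^\beta)$ for the axiom instances $l=r$ in each block $\beta$. Take $\approx$ from Proposition~\ref{prop:cong}. Call an equation $t=u$ true in $\beta$ if $t^\beta\approx u^\beta$, and extend this to Boolean combinations.

By the proposition, all axioms are true in their blocks, and all rules other than Substitution preserve truth. For Compatibility and the corresponding implication, this is an induction on $s$ using (2). For a Substitution as above, induction on $t$ gives $t^\beta\approx(t[s/y])^\gamma$ for every subterm $t$ of the premise. So its premise and conclusion have the same truth value. By LIND every line is true in its block. By (3), an equation between distinct closed terms over the basic symbols is false.
\end{proof}

\section{Case Distinctions}\label{sec:cases}

We turn to DAG-like derivations with unrestricted Substitution. Let \Axd{} consist of the axioms
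\[
\cond(\eps,y,z)=\eps,\qquad\cond(\suc_0(x),y,z)=y,\qquad\cond(\suc_1(x),y,z)=z
\]
and of all explicit definitions $f(\many x)=t$, where $t$ uses only the basic symbols, $\cond$ and previously defined symbols. A defined symbol is coded by a list of definitions that ends with its own, each definition referring to earlier ones by their position. This set is polynomial time decidable, and provably nice in \Sot.

We may therefore introduce polynomially many symbols by explicit definitions during a construction, and name them at the end by the initial parts of the list of these definitions. We also use simultaneous substitutions. They reduce to polynomially many single ones by passing through fresh variables.

\begin{definition}
In a \emph{derivation with cases}, some variables are declared \emph{Boolean}. A simultaneous substitution is \emph{admissible} if it maps each Boolean variable to a Boolean variable, to $0$ or to $1$. The rules are those of \PETS, with Substitution for admissible substitutions only, together with
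\[
\textbf{Cases:}\qquad t[0/x]=u[0/x],\ \ t[1/x]=u[1/x]\ \vdash\ t=u\qquad(x\text{ Boolean}).
\]
\end{definition}

\begin{proposition}[\Sot]\label{prop:cases}
If there is a DAG-like derivation with cases of $0=1$ from \Axd, then there is a DAG-like \PETS{} derivation of $0=1$ from \Axd.
\end{proposition}

\begin{proof}
Let $\many x=x_1,\dots,x_n$ be the Boolean variables of the given derivation and $\many z$ its other variables. For a term $t$ in these variables let $\gd t_0$ be $t$. For $1\le k\le n$ let $\gd t_k$ be $g_{t,k}(\many x,\many z)$, where $g_{t,k}$ is a new symbol defined by
\[
\gd t_k=\cond\bigl(x_k,\ \gd t_{k-1}[0/x_k],\ \gd t_{k-1}[1/x_k]\bigr).
\]
Write $t\doteq u$ for the equation $\gd t_n=\gd u_n$. The following three derivations in \PETS{} each need polynomially many steps.

(a) \emph{From $t=u$ derive $t\doteq u$.} Given $\gd t_{k-1}=\gd u_{k-1}$, substitute $0$ and $1$ for $x_k$. Compatibility and the definitions then give $\gd t_k=\gd u_k$. The given line is used twice here, so the derivation is not nested.

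(b) \emph{From $t[i/x_j]=u[i/x_j]$ for $i=0,1$ derive $t\doteq u$.} As in (a), derive $\gd t_k[i/x_j]=\gd u_k[i/x_j]$ for both $i$ and successively for all $k<j$. The two equations for $k=j-1$ give $\gd t_j=\gd u_j$. Continue as in (a).

(c) \emph{Derive $s[t\theta/y]\doteq s[\gd t_n\theta/y]$, where $\theta$ is admissible and $y$ is a fresh variable marking the holes of $s$.} By Transitivity it suffices to derive, for each $k$,
\begin{equation}\label{eq:guard}
s[\gd t_{k-1}\theta/y]\doteq s[\gd t_k\theta/y].
\end{equation}
If $x_k\theta$ is $0$ or $1$, then $\gd t_k\theta=\gd t_{k-1}\theta$ follows from the definition and an axiom for $\cond$. Apply Compatibility and (a). Otherwise $x_k\theta$ is some $x_j$. For $i=0,1$, the substitution $\theta$ followed by $[i/x_j]$ maps $x_k$ to $i$. So the same argument proves the two terms in \eqref{eq:guard} equal after substituting $i$ for $x_j$. Apply (b).

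We now derive $t\doteq u$ for each line $t=u$ of the given derivation, in order. For Axiom and Reflexivity use (a). Symmetry and Transitivity carry over directly.

Compatibility and Substitution are both special cases of passing from $t=u$ to $s[t\theta/y]=s[u\theta/y]$ with $\theta$ admissible. From $\gd t_n=\gd u_n$, the rules of \PETS{} give $s[\gd t_n\theta/y]=s[\gd u_n\theta/y]$. Applying (a), and then (c) on both sides, we get $s[t\theta/y]\doteq s[u\theta/y]$.

For Cases on $x_j$, (b) gives $t\doteq\cond(x_j,t[0/x_j],t[1/x_j])$, and likewise for $u$. The two conditional terms are related by $\doteq$, by the premises and two applications of the case just treated.

At the end we have $\gd0_n=\gd1_n$. Substituting $0$ for all $x_k$ and unfolding the definitions gives $0=1$.

Symbols $g_{t,k}$ are needed only for terms $t$ of the given derivation and for the polynomially many terms displayed above. All of these have polynomial size. So the construction runs in polynomial time, and LIND verifies it.
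\end{proof}

\section{The Strength of DAG-like \PETS}\label{sec:G}

\subsection{Formulas as operators}

We use a Hilbert style form of $G$, with formulas built from variables by $\bot$, $\to$ and $\forall$. Its axioms are the instances of a finite complete set of propositional schemes, and the formulas $\forall x\varphi\to\varphi[\chi/x]$ with $\chi$ free for $x$ in $\varphi$. Its rules are modus ponens and generalization, which infers $\psi\to\forall x\varphi$ from $\psi\to\varphi$ if $x$ is not free in $\psi$. The usual translation of sequent proofs into this form runs in polynomial time and is verified in \Sot.

Fix such a proof. Let $\Phi$ be the set of subformulas of its lines and of the formulas $\chi$ used in its axioms. Declare its variables $x$, and a disjoint copy $x'$ of them, to be Boolean. The variables $a,b,a',b'$ are not Boolean.

For $\varphi\in\Phi$ let $[\varphi](a,b)$ be the term $f_\varphi(\many x,a,b)$, where $f_\varphi$ is a new symbol and $\many x$ lists the free variables of $\varphi$. A subscript $i\in\{0,1\}$ indicates that $i$ has been substituted for the variable $x$ under discussion. The definitions are
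\begin{align*}
[\bot](a,b)&=a, & [\varphi\to\psi](a,b)&=[\varphi]\bigl(b,[\psi](a,b)\bigr),\\
[x](a,b)&=\cond(x,a,b), & [\forall x\varphi](a,b)&=[\varphi]_0\bigl(a,[\varphi]_1(a,b)\bigr).
\end{align*}
Thus $[\varphi]$ is meant to be the first projection if $\varphi$ is false, and the second if $\varphi$ is true. An \emph{operator} is any $[\varphi]$ with an admissible substitution applied to its Boolean arguments. We use the following laws for operators $P$ and $Q$, which are familiar from the theory of conditional expressions \cite{McC}.
\begin{align}
P(a,a)&=a, \tag{I}\\
P(P(a,b),P(a',b'))&=P(a,b'), \tag{D}\\
P(Q(a,b),Q(a',b'))&=Q(P(a,a'),P(b,b')). \tag{M}
\end{align}

Consider an equation between terms built from variables and binary symbols $P_1,\dots,P_k$. Call it \emph{valid} if both sides reduce to the same variable however each $P_i$ is read as a projection.

\begin{lemma}\label{lem:valid}
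Every valid equation follows from the laws \textup{(I)}, \textup{(D)} and \textup{(M)} for $P_1,\dots,P_k$.
\end{lemma}

\begin{proof}
For a term $s$, let $s_0$ and $s_1$ result from reading $P_k$ as the first and second projection. Then $s=P_k(s_0,s_1)$ follows by induction on $s$: use (I) for a variable, (D) for the symbol $P_k$, and (M) for the other symbols. If $s=t$ is valid, so are $s_0=t_0$ and $s_1=t_1$. Now use induction on $k$.
\end{proof}

We apply this lemma only to a fixed finite list of equations, with operators in place of the $P_i$. Each application therefore adds a constant number of lines. In the next three proofs, ``derive'' refers to one DAG-like derivation with cases, constructed in polynomial time and verified by LIND.

\begin{lemma}[\Sot]\label{lem:laws}
We can derive \textup{(I)} and \textup{(D)} for all $[\varphi]$, and \textup{(M)} for all $P=[\varphi]$ and $Q=[\psi]'$. Here $\varphi,\psi\in\Phi$, and the prime replaces each variable by its copy. The laws for arbitrary operators follow by one admissible substitution each.
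\end{lemma}

\begin{proof}
We first derive (M), by induction on $\varphi$ for each $\psi$. For $\bot$, unfold the definition. For a variable $x$, apply Cases on $x$. Otherwise $P(a,b)$ unfolds to $P_1(b,P_2(a,b))$ or to $P_1(a,P_2(a,b))$. The induction hypothesis gives (M) for $P_1,Q$ and for $P_2,Q$. In the quantifier case this involves substituting $0$ or $1$ for $x$, which leaves $Q$ unchanged. Moving $Q$ outwards, first past $P_2$ and then past $P_1$, gives (M) for $P,Q$.

Next we derive (I) and (D) by induction on $\varphi$. For $\bot$ and for variables, argue as before. Otherwise both laws unfold to valid equations in $P_1$ and $P_2$, because $P$ is a projection whenever these are. Apply Lemma~\ref{lem:valid}.
\end{proof}

\begin{lemma}[\Sot]\label{lem:subst}
For each axiom $\forall x\varphi\to\varphi[\chi/x]$ of the proof we can derive
\[
[\varphi[\chi/x]](a,b)=[\chi]\bigl([\varphi]_0(a,b),[\varphi]_1(a,b)\bigr).
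\]
\end{lemma}

\begin{proof}
We use induction on $\varphi$, and write $X$ for $[\chi]$. If $x$ is not free in $\varphi$, the equation is an instance of (I). If $\varphi$ is $x$, it follows from the axioms for $\cond$.

Otherwise $\varphi$ is $\alpha\to\beta$, or it is $\forall y\alpha$ with $y$ different from $x$ and not free in $\chi$. In the first case let $A_i=[\alpha]_i$, $B_i=[\beta]_i$ and $w=b$. In the second let $A_i$ and $B_i$ be $[\alpha]_i$ with $0$ and $1$, respectively, substituted for $y$, and let $w=a$. These substitutions leave $X$ unchanged. By the definitions and the induction hypothesis, the required equation becomes
\[
X\bigl(A_0(w,W),A_1(w,W)\bigr)=X\bigl(A_0(w,B_0(a,b)),A_1(w,B_1(a,b))\bigr),
\]
where $W$ is $X(B_0(a,b),B_1(a,b))$. This equation is valid.
\end{proof}

\begin{proposition}[\Sot]\label{prop:G}
$\DCons(\PETS(\Axd))$ implies $\Cons(G)$.
\end{proposition}

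\begin{proof}
Suppose that the fixed proof ends in $\bot$. We derive $[\varphi](a,b)=b$ for each of its lines $\varphi$, in order.

For an instance of a propositional scheme, this unfolds to a valid equation. For an axiom $\forall x\varphi\to\varphi[\chi/x]$, write $A_i$ for $[\varphi]_i$. By Lemma~\ref{lem:subst} the equation becomes
\[
A_0\Bigl(b,A_1\bigl(b,[\chi](A_0(a,b),A_1(a,b))\bigr)\Bigr)=b,
\]
which is valid.

For modus ponens, the equations for the two premises give
\[
[\psi](a,b)=[\varphi]\bigl(b,[\psi](a,b)\bigr)=[\varphi\to\psi](a,b)=b .
\]

For generalization, write $Q$ for $[\psi]$ and $A_i$ for $[\varphi]_i$. The variable $x$ does not occur in $Q$. So substituting into the equation for the premise gives $Q(b,A_i(a,b))=b$ for $i=0,1$. Then
\[
Q\bigl(b,A_0(a,A_1(a,b))\bigr)=Q\bigl(b,A_0(a,Q(b,A_1(a,b)))\bigr)=Q(b,A_0(a,b))=b,
\]
where the first equation is valid. The left side is the unfolding of $[\psi\to\forall x\varphi](a,b)$.

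The last line gives $a=b$, and hence $0=1$. Proposition~\ref{prop:cases} removes the case distinctions.
\end{proof}

\subsection{The equivalence}

For the converse we unfold a DAG-like derivation into a tree of exponential size that is described in polynomial time. Such unfoldings are used for other calculi in \cite{PT}.

\begin{proposition}\label{prop:U}
\Uot{} proves $\DCons(\PETS)$.
\end{proposition}

\begin{proof}
Read the numbers of \VSAC{} as first order elements of \Uot, and its sets as bounded second order objects. Then \Uot{} proves the axioms of $\mathrm{V}^0$. It proves the axiom on circuits by $\Sigma^{1,\mathrm b}_1$-LIND on the number of layers. By Corollary~\ref{cor:tree}, it therefore proves that no second order object codes a tree-like derivation of $0=1$.

Suppose that the number $\pi$ codes a DAG-like derivation of $0=1$ with $m\le|\pi|$ lines. A binary word may address a line of $\pi$: start at the last line, and move to the first or second premise as the successive bits prescribe. Every address has length less than $m$.

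Form a sequence with one line for each word $w$ of length less than $m$, with longer words first. If $w$ is an address, put there a copy of the addressed line, with its premises at $w0$ and $w1$ as far as it has any. Otherwise put $\eps=\eps$. The number $2^m$ exists, and each bit of this sequence is computable in polynomial time from $\pi$ and its index. So the sequence exists as a second order object. It is a tree-like derivation of $0=1$ that uses only axioms used in $\pi$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:exact}
Over \Sot{} the following are equivalent:
\begin{enumerate}
\item $\DCons(\PETS)$;
\item $\DCons(\PETS(\Axd))$;
\item $\Cons(G)$;
\item the set of all \pib{} sentences provable in \Uot.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) implies (2) since \Axd{} is provably nice. Proposition~\ref{prop:G} leads from (2) to (3), and Theorem~\ref{thm:KT} from (3) to (4). Finally, (1) is a \pib{} sentence, so it belongs to (4) by Proposition~\ref{prop:U}.
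\end{proof}

\begin{corollary}
\Sot{} proves $\DCons(\PETS)$ if and only if \Uot{} is \pib-conservative over \Sot. In that case Extended Frege p-simulates $G$ on propositional tautologies. If $\mathrm{S}_2$ proves $\DCons(\PETS)$, then some $G_i$ p-simulates $G$ on propositional tautologies.
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:exact}. The soundness of $G$ for propositional formulas is a \pib{} consequence of \Uot, and $\mathrm{S}_2$ is the union of the theories $\mathrm{T}^i_2$. So the other assertions follow from Theorem~\ref{thm:sim}.
\end{proof}

\end{document}
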